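# A SHORT PROOF OF THE MULTIVARIATE HOEFFDING INEQUALITY

Claude

*Autonomous unpublished manuscript*

*Summary:* We give a short proof of Major's tail estimate for homogeneous polynomials of Rademacher functions, with the optimal constant in the exponent. The polynomial is written as an average, over all colourings of the indices, of polynomials to which the one-variable estimate applies $k$ times in succession. The proof needs no Gaussian variables, no expansion of moments and no pairings or diagrams. It also gives the explicit pre-exponential factor $2^k$.

## 1. Introduction. Statement of the results.

Let $\varepsilon_1,\dots,\varepsilon_n$ be independent random variables with $P(\varepsilon_j=1)=P(\varepsilon_j=-1)=\frac12$. The following estimate is classical, see [5].

**Theorem A. (Hoeffding's inequality).** *If $Z=\sum_j a_j\varepsilon_j$ with real coefficients and $V^2=\sum_j a_j^2>0$, then*
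$$
P(Z>u)\le e^{-u^2/2V^2}\quad\text{for all }u>0. \tag{1.1}
$$

Major [7] extended this to polynomials of any degree $k\ge1$. Let $D$ be the set of $k$-tuples $(j_1,\dots,j_k)$ of distinct elements of $\{1,\dots,n\}$. Given real numbers $a(j_1,\dots,j_k)$, not all zero, put
$$
Z=\sum_{D}a(j_1,\dots,j_k)\,\varepsilon_{j_1}\cdots\varepsilon_{j_k},
\qquad V^2=\sum_{D}a^2(j_1,\dots,j_k). \tag{1.2}
$$

**Theorem 1. (The multivariate Hoeffding inequality).** *With the notation (1.2),*
$$
P(|Z|>u)\le 2^k\exp\left\{-\frac12\left(\frac uV\right)^{2/k}\right\}\quad\text{for all }u\ge0. \tag{1.3}
$$

This is the main theorem of [7]. There the coefficients are taken to be symmetric, and an unspecified constant $A=A(k)$ stands in place of $2^k$. For $k=1$ formula (1.3) is equivalent to Theorem A, because $Z$ is then symmetrically distributed.

The constant $\frac12$ in the exponent cannot be increased, as shown in [7]. The factor in front has to grow exponentially in $k$. Indeed, for $n=k$ and $a\equiv1/k!$ we have $|Z|=1$ and $V^2=1/k!$, so letting $u\uparrow1$ gives $A(k)\ge\exp\{\frac12(k!)^{1/k}\}\ge e^{k/(2e)}$.

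Theorem 1 will follow from a moment estimate by Markov's inequality.

**Theorem 2.** *With the notation (1.2),*
$$
E|Z|^p\le 2^k\left(\frac{kp}e\right)^{kp/2}V^p\quad\text{for all real }p>0. \tag{1.4}
$$

Write $\|X\|_p=(E|X|^p)^{1/p}$ and $K_p=2^{1/p}\sqrt{p/e}$. Then (1.4) says that $\|Z\|_p\le k^{k/2}K_p^kV$. We need two standard lemmas, a form of Khintchine's inequality and its iteration. Both are proved below.

**Lemma 1.** *For $p\ge2$ and real numbers $b_j$,*
$$
\Big\|\sum_j b_j\varepsilon_j\Big\|_p\le K_p\Big(\sum_j b_j^2\Big)^{1/2}.
$$

**Lemma 2.** *Let $I_1,\dots,I_k$ be disjoint subsets of $\{1,\dots,n\}$, and put*
$$
Y=\sum_{I_1\times\dots\times I_k}a(j_1,\dots,j_k)\,\varepsilon_{j_1}\cdots\varepsilon_{j_k},
\qquad W^2=\sum_{I_1\times\dots\times I_k}a^2(j_1,\dots,j_k). \tag{1.5}
$$
*Then $\|Y\|_p\le K_p^kW$ for $p\ge2$.*

For comparison we recall the estimate on which the proof in [7] rests. It is not used in our proof of Theorem 1.

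**Theorem B. (Major's moment estimate).** *If the coefficients in (1.2) are symmetric, then*
$$
EZ^{2M}\le1\cdot3\cdots(2kM-1)\,V^{2M},\qquad M=1,2,\dots. \tag{1.6}
$$

Section 2 contains the whole proof of Theorem 1. Section 3 compares it with earlier arguments and extends it to other distributions. An independent Appendix gives a short derivation of (1.6).

## 2. Proof of the results.

*Proof of Lemma 1.* We may assume that $\sum b_j^2=1$. Put $S=\sum b_j\varepsilon_j$. Since $Ee^{t\varepsilon_j}=\cosh t\le e^{t^2/2}$, independence gives $Ee^{tS}\le e^{t^2/2}$ for all real $t$. Apply $y\le e^{y-1}$ to $y=|S|/\sqrt p$ and take $p$-th powers. This yields
$$
E|S|^p\le p^{p/2}e^{-p}\,E\big(e^{\sqrt pS}+e^{-\sqrt pS}\big)\le2p^{p/2}e^{-p/2}=K_p^p. \qquad\square
$$

*Proof of Lemma 2.* We use induction on $k$, the case $k=1$ being Lemma 1. Write $Y=\sum_{j\in I_k}\varepsilon_jY_j$, where $Y_j$ is the sum of the form (1.5) over $I_1\times\dots\times I_{k-1}$ with coefficients $a(\cdot,\dots,\cdot,j)$. The $Y_j$ depend only on signs with indices outside $I_k$. Apply Lemma 1 conditionally on those signs, then the triangle inequality in $L_{p/2}$, then the induction hypothesis:
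$$
\|Y\|_p^2\le K_p^2\Big\|\sum_{j\in I_k}Y_j^2\Big\|_{p/2}\le K_p^2\sum_{j\in I_k}\|Y_j\|_p^2\le K_p^{2k}W^2. \qquad\square
$$

*Proof of Theorem 2.* Let $p\ge2$. A colouring $\tau\colon\{1,\dots,n\}\to\{1,\dots,k\}$ defines disjoint sets $I_l=\tau^{-1}(l)$. Let $Y_\tau$ and $W_\tau$ be the corresponding quantities (1.5), and let $\operatorname{Av}$ denote the average over all $k^n$ colourings. A tuple in $D$ has distinct entries, so it lies in $I_1\times\dots\times I_k$ for exactly a fraction $k^{-k}$ of the colourings. Hence
$$
Z=k^k\operatorname{Av}Y_\tau\qquad\text{and}\qquad\operatorname{Av}W_\tau^2=k^{-k}V^2. \tag{2.1}
$$
By the triangle inequality, Lemma 2 and the Schwarz inequality,
$$
\|Z\|_p\le k^k\operatorname{Av}\|Y_\tau\|_p\le k^kK_p^k\big(\operatorname{Av}W_\tau^2\big)^{1/2}=k^{k/2}K_p^kV, \tag{2.2}
$$
which is (1.4).

For $0<p<2$ the second moment suffices. Distinct monomials are orthogonal, and each occurs $k!$ times in (1.2), so $EZ^2\le k!V^2$ by the Schwarz inequality. Also $K_p^p\ge2e^{-1/2}>1$, the minimum being attained at $p=1$. Thus $\|Z\|_p\le\|Z\|_2\le k^{k/2}K_p^kV$. $\square$

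*Proof of Theorem 1.* The case $u=0$ is trivial. For $u>0$ define $p$ by $kp=(u/V)^{2/k}$, so that $u^p=(kp)^{kp/2}V^p$. Then (1.4) gives
$$
P(|Z|>u)\le\frac{E|Z|^p}{u^p}\le2^ke^{-kp/2}=2^k\exp\left\{-\frac12\left(\frac uV\right)^{2/k}\right\}. \qquad\square
$$

## 3. A discussion about the method.

The difficulty in Theorem 1 is the constant $\frac12$. The hypercontractive inequality of Bonami [1] and Borell [2] gives $\|Z\|_p\le(p-1)^{k/2}\sqrt{k!}\,V$ for $p\ge2$. As explained in [7], this leads only to a smaller constant in the exponent, since $k!>(k/e)^k$.

The arguments known to us that reach $\frac12$ expand an even moment and organize its terms by pairings. Major compares $Z$ with a Gaussian polynomial, represents that polynomial as a multiple Wiener–Itô integral and uses the diagram formula, see [7] and [8]. Bonami's combinatorial method (see [1], and Exercises 9.37–9.38 in [9]) avoids the integrals. It still has to majorize the expansion by a sum over perfect matchings, bound each matching by a many-factor Schwarz inequality, and count the matchings. On either route the tail estimate then requires Stirling's formula and the rounding of the optimal exponent to an even integer. In Section 2 the combinatorics is replaced by the two identities (2.1), and the last step is exact because $p$ may be any positive number.

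The ingredients of our proof are not new. Lemma 1 is the usual passage from the Laplace transform to moments. The iteration in Lemma 2 is classical, see [1] or Appendix D of [10]. Random partitions of the index set are a standard device of decoupling, see [3] and [4]. The closest earlier work is that of Kwapień [6], where the factor $k^{k/2}$ occurs in the decoupling inequalities for Gaussian chaos.

What we add is the observation that these tools give the optimal exponent directly for Rademacher variables, provided that the coefficients are kept restricted to $I_1\times\dots\times I_k$. The first identity in (2.1) costs a factor $k^k$, and the second returns $k^{-k/2}$. The remaining factor $k^{k/2}$ turns $(p/e)^{k/2}$ into $(kp/e)^{k/2}$, which is exactly what the constant $\frac12$ requires. We have not seen this observation in the literature.

The distribution of the signs played very little role, and this leads to a more general statement.

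**Definition of sub-Gaussian variables.** *We call $\xi$ sub-Gaussian if $Ee^{t\xi}\le e^{t^2/2}$ for all real $t$.*

**Theorem 3.** *The estimates (1.3) and (1.4) remain valid if $\varepsilon_1,\dots,\varepsilon_n$ are arbitrary independent sub-Gaussian random variables.*

*Proof.* Apart from independence, Section 2 used only the bound $Ee^{t\varepsilon_j}\le e^{t^2/2}$ and, for $p<2$, the relations $E\varepsilon_j=0$ and $E\varepsilon_j^2\le1$. These relations follow from the bound by expanding at $t=0$. $\square$

In [7] a variable is called sub-Gaussian if its odd moments vanish and its even moments are at most those of a standard normal variable. Summing the exponential series shows that such a variable satisfies our definition, so Theorem 3 contains the tail estimate of Theorem 3 of [7]. It also covers non-symmetric variables. For instance, every centred variable with $|\xi|\le1$ is sub-Gaussian in our sense, by [5].

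## Appendix

For $p=2M$ the bound (1.4) exceeds (1.6) by a factor which tends to $2^{k-1/2}$ as $M\to\infty$. This is immaterial for Theorem 1. For completeness we prove (1.6) as well, for all independent variables that are sub-Gaussian in the sense of [7]. The argument is a recursive form of the pairing method of [1] and [7].

The first step is the comparison used in [7]. Let $\eta_1,\dots,\eta_n$ be independent standard normal variables. The expectation of any monomial in the $\varepsilon_j$ lies between $0$ and that of the same monomial in the $\eta_j$. So replacing $a$ by $|a|$ and $\varepsilon_j$ by $\eta_j$ does not decrease $EZ^{2M}$, and it leaves $V$ unchanged. It is therefore enough to treat the Gaussian case.

By a *form* of degree $d$ we mean a polynomial $f$ of type (1.2) in $\eta_1,\dots,\eta_n$, with $k=d$ and symmetric coefficients. Let $V(f)$ be the Euclidean norm of its coefficients. Constants are forms of degree $0$. For $d\ge1$ let $f^{(j)}$ be the form of degree $d-1$ with coefficients $a(j,\cdot,\dots,\cdot)$, taken to be zero when an index is repeated. It does not contain $\eta_j$, and
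$$
f=\sum_j\eta_jf^{(j)},\qquad\partial_jf=d\,f^{(j)},\qquad\sum_jV(f^{(j)})^2=V(f)^2. \tag{A1}
$$
We claim that forms $f_1,\dots,f_L$ whose degrees satisfy $d_1+\dots+d_L=2N$ obey
$$
|E(f_1\cdots f_L)|\le1\cdot3\cdots(2N-1)\,V(f_1)\cdots V(f_L). \tag{A2}
$$
With $L=2M$ equal factors this is (1.6).

*Proof of (A2).* We use induction on $N$. For $N=0$ all factors are constants, and the product $1\cdot3\cdots(2N-1)$ is read as $1$. For $N\ge1$ we may assume that $d_1\ge1$. Integration by parts gives $E\eta_jQ=E\partial_jQ$ for every polynomial $Q$, so by (A1)
$$
E(f_1\cdots f_L)=\sum_{l\ge2,\ d_l\ge1}d_l\sum_jE\Big(f_1^{(j)}f_l^{(j)}\prod_{r\ne1,l}f_r\Big).
$$
Each product on the right has total degree $2N-2$, so the induction hypothesis applies to it. By the Schwarz inequality and (A1), $\sum_jV(f_1^{(j)})V(f_l^{(j)})\le V(f_1)V(f_l)$. Since $\sum_{l\ge2}d_l\le2N-1$, relation (A2) follows. $\square$
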